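\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\tL}{\widetilde{\Lambda}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\title{Monotone Lagrangians in the quadric $Q^n$ of minimal Maslov number $n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For $n\geq 3$, every monotone Lagrangian of minimal Maslov number $n$ in the complex quadric $Q^n$ is doubly covered by a manifold with the fundamental group and integral homology of a product of two spheres, just as the real quadrics are. No orientability or spin hypothesis is needed. The proof lifts the Lagrangian to $T^*S^{n+1}$, where a resolution of the diagonal expresses the Floer cohomology of any two of its covers as a tensor product.
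\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and statement of results}

Let $n\geq 3$ and let $Q=Q^n\subset\C\bP^{n+1}$ be the smooth quadric, with the Fubini--Study form. All Lagrangians in $Q$ are taken to be closed and connected. The minimal Chern number of $Q$ is $n$, so the minimal Maslov number $N_L$ of a monotone Lagrangian $L$ divides $2n$. The value $2n$ is attained by the real sphere $S\subset Q$, and is by now well understood. The next value, $n$, is attained by the remaining real quadrics
\[
R_{a,b}=(S^a\times S^b)/\pm1,\qquad 1\leq a\leq b,\quad a+b=n .
\]
We show that this list accounts for every monotone Lagrangian with $N_L=n$, in the following sense.

\begin{thm}\label{main}
Let $L\subset Q^n$ be a monotone Lagrangian with $N_L=n$. Then $L$ has a connected double cover $\Lambda$ with the fundamental group and integral homology of $S^a\times S^b$, for some $1\leq a\leq b$ with $a+b=n$. Moreover:
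\begin{enumerate}[(i)]
\item If $a\geq2$ then $\pi_1(L)\cong\Z/2$.
\item If $a=1$ then $\Lambda\simeq S^1\times S^{n-1}$. In this case $L\simeq R_{1,n-1}$, unless $n\leq 4$ and $\pi_1(L)\cong\Z\times\Z/2$.
\end{enumerate}
\end{thm}

In the remarks after \cite[Theorem G]{Bi}, Biran asked whether a monotone Lagrangian with $N_L=n$ can avoid $S$, and noted that no example with $2$-torsion first homology was known. There is no such example with finite first homology.

\begin{cor}\label{corint}
If $L$ is as in Theorem \ref{main} and $b_1(L)=0$, then $L$ meets $S$. It also meets every other Lagrangian satisfying these hypotheses.
\end{cor}
\begin{proof}
By Theorem \ref{main} we have $a\geq2$. Let $\Gamma\subset T^*S^{n+1}$ be the lift of $L$ from Section \ref{soft}. Lemma \ref{betti} shows that a cover of $\Gamma$ has non-zero Floer cohomology with a cotangent fibre. Hence $\Gamma$ meets that fibre, which means that $L$ meets $S$. Given two such Lagrangians, Proposition \ref{tensor} shows that covers of their lifts have non-zero Floer cohomology with each other.
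\end{proof}

The theorem also applies to real Lagrangians, whose topology has been studied in other monotone manifolds in \cite{Ki,BKM}.

\begin{cor}\label{correal}
Let $L$ be a component of the fixed locus of an antisymplectic involution of $Q^n$. Then $L$ is monotone and $N_L$ is $n$ or $2n$. If $N_L=n$, then $L$ has the fundamental group and mod $2$ Betti numbers of some $R_{a,b}$, and the universal covers of $L$ and $R_{a,b}$ have the same integral homology.
\end{cor}
\begin{proof}
A disc on $L$ and its mirror image form a sphere of twice the area, whose Chern number is the Maslov index of the disc. This gives the first claim. If $N_L=n$, then by Lemma \ref{spin} the mod $2$ Betti numbers of $L$ are those of $\R\bP^c\times S^{n-c}$, with $c\in\{a,b\}$. The Smith inequality gives $2(c+1)\leq n+2$, so $c=a$, as for $R_{a,b}$. When $a=1$ this also rules out $\pi_1(L)\cong\Z\times\Z/2$. Now apply Theorem \ref{main}.
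\end{proof}

Our last application is to the Grassmannian $IG(2,2m)$ of isotropic planes in a $2m$-dimensional complex symplectic vector space. We give it its invariant K\"ahler form and take $m\geq2$.

\begin{cor}\label{corIG}
A closed connected Lagrangian $K\subset IG(2,2m)$ with $H_1(K;\Z)=0$ is simply connected. It is the base of a principal $Sp(1)$-bundle whose total space has the integral homology of $S^{4j-1}\times S^{4(m-j)-1}$ for some $0<j<m$.
\end{cor}
\begin{proof}
Put $n=4m-2$. The manifold $V$ of orthonormal quaternionic $2$-frames in $\bH^m$ is the zero level of the moment map of $Sp(1)$ on the unit cosphere bundle of $S^{n+1}$. The group $Sp(1)$ and the geodesic flow generate a free action of $U(2)$ on $V$, with quotient $IG(2,2m)$. The preimage $\Gamma\subset V$ of $K$ is Lagrangian in $T^*S^{n+1}$, and projects to a Lagrangian $L\subset Q^n$.

Since $H_1(K;\Z)=0$, the group $H_1(\Gamma;\Z)$ is generated by a loop in a $U(2)$-orbit, on which the Liouville form integrates to $\pi$. By Section \ref{soft}, $L$ is therefore monotone with $N_L=n$, and $\Lambda$ is a principal $Sp(1)$-bundle over $K$. Thus $\pi_1(K)=\pi_1(\Lambda)$, which is trivial by Theorem \ref{main}. Let $j$ be least such that the $j$th power of the rational Euler class of this bundle vanishes. The Gysin sequence gives $H^{4j-1}(\Lambda;\Q)\neq0$, so $4j-1\in\{a,b\}$.
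\end{proof}

Every $j$ occurs, with $K=(S^{4j-1}\times S^{4(m-j)-1})/Sp(1)$.

Some questions remain open. When $a\geq2$ we do not determine the homotopy type of $L$. We do not know whether the exception in Theorem \ref{main}(ii) occurs. Biran's question is also left open in the case $a=1$.

\subsection{Relation to previous works}

For $\C\bP^n$, the real locus has minimal Maslov number $n+1$, and Konstantinov and Smith \cite{KS} proved that every monotone Lagrangian with this invariant is homotopy equivalent to $\R\bP^n$. This built on work of Seidel \cite{SeGraded}, Biran--Cieliebak \cite{BCi}, Biran--Cornea \cite{BC2} and Damian \cite{Da}.

In the quadric, Biran and Cornea \cite[Theorem 6.3.4]{BC2} showed for even $n$ that a Lagrangian with $H_1(L;\Z)=0$ is a mod $2$ homology sphere. Piccirilli \cite[Theorem A]{Pi} has recently proved that a monotone Lagrangian with $N_L=2n$ is homeomorphic to $S^n$, assuming that it is spin when $n\geq5$ is odd. He also treats other ambient manifolds, in the range $N_L>\dim L$. These classifications rest on a periodicity of Floer cohomology, which carries the unknown cohomology groups of $L$ to known ones. When $N_L=n$, periodicity of this kind cannot determine the middle cohomology, since different real quadrics have it in different degrees.

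Less was known for $N_L=n$. Biran \cite[Theorem G]{Bi} constrained those $L$ which avoid $S$. For even $n$, Biran and Cornea \cite[Section 6.3]{BC1} expressed the quantum homology of a Lagrangian with $2$-torsion first homology in terms of its singular homology. We know of no earlier bound on the fundamental group or the total Betti number of an arbitrary monotone $L$ with $N_L=n$.

Our proof uses several existing ideas. The lift to a circle bundle is from \cite{BCi,Bi}, and Floer theory on covers is from \cite{Da}. As in \cite{KS}, we first work mod $2$ to obtain the data needed for signs, and then constrain $\pi_1$ by testing on covers. Abouzaid and Diogo \cite{AD} described monotone Lagrangians in cotangent bundles of spheres as modules over a polynomial ring. Bounding such a module by counting its degree zero endomorphisms is familiar from work on nearby Lagrangians \cite{SeKron,FSS}, where infinite covers were brought in by Abouzaid \cite{Ab3}.

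\subsection{Idea of proof}

Regard $Q$ as the space of oriented great circles in $S^{n+1}$. Then $L$ lifts to a monotone Lagrangian $\Gamma\subset T^*S^{n+1}$, which has an infinite cyclic cover $\Lambda\times\R$. The Floer cohomology of this cover with a cotangent fibre is a module over $H_*(\Omega S^{n+1})$, a polynomial ring on one generator. The generator acts invertibly because $\Gamma$ misses the zero section. The module therefore reduces to a $\Z/n$-graded vector space $E$, and the self-Floer cohomology of the cover turns out to be $\operatorname{End}(E)$.

The Oh spectral sequence computes the same group from $H^*(\Lambda)$. Only $H^0$ and $H^n$ contribute in degree zero, so $\dim\operatorname{End}^0(E)\leq2$. Typically $E$ is then a sum of two lines in different degrees, and $\operatorname{End}(E)$ is the cohomology of a product of two spheres. The same tensor product formula holds for any two covers of $\Lambda$, and comparing these determines $\pi_1(\Lambda)$.

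\subsection{Structure of the paper}

Section \ref{soft} constructs $\Gamma$ and $\Lambda$. Section \ref{floer} sets up Floer cohomology for covers and computes it in two ways. Theorem \ref{main} is proved in Section \ref{proof}.

\section{Soft preliminaries}\label{soft}

Let $M=S^{n+1}$ be the unit sphere and $\lambda$ the Liouville form on $T^*M$. The geodesic flow $\varphi_t$ on the unit cosphere bundle $S^*M$ has period $2\pi$, and its orbit map is a circle bundle $p\colon S^*M\to Q$. We scale the form on $Q$ so that $p^*\omega=d\lambda$. If $h$ is the hyperplane class, then $[\omega]=2\pi h$ and $c_1(Q)=nh$. The sphere $S$ consists of the great circles through a fixed point of $M$, and we write $F$ for the cotangent fibre at that point.

For a Lagrangian $L\subset Q$, the preimage $\Gamma=p^{-1}(L)$ is Lagrangian in $T^*M$. Every loop in $\Gamma$ bounds a disc in $S^*M$, and every disc on $L$ lifts to such a disc. A disc and its projection have the same area. They also have the same Maslov index, because along $S^*M$ and $\Gamma$ the tangent bundles split as $p^*TQ\oplus\C$ and $p^*TL\oplus\R$. Consequently $L$ is monotone with $N_L=n$ if and only if
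\begin{equation}\label{mono}
\mu_\Gamma=\tfrac{n}{\pi}[\lambda|_\Gamma]\quad\text{and the group of periods of $\lambda|_\Gamma$ is $\pi\Z$.}
\end{equation}
We assume this from now on.

Choose a primitive $f\colon\Gamma\to\R/\pi\Z$ of $\lambda$. It satisfies $f\circ\varphi_t=f+t$, so it is a fibration. It is surjective on $\pi_1$, so the fibre $\Lambda=f^{-1}(0)$ is connected. The map $\iota=\varphi_\pi$ is a free involution of $\Lambda$ with quotient $L$. The map
\[
\Lambda\times\R\to\Gamma,\qquad (x,t)\mapsto\varphi_t(x)
\]
is an infinite cyclic cover, on which $\lambda$ pulls back to $dt$ and the Maslov class vanishes. We write $G=\pi_1(\Lambda)$, and $\tL$ for the universal cover.

Let $\alpha\in H^1(L;\F_2)$ be the class of $\Lambda\to L$. On the boundary of a disc of area $j\pi$ it takes the value $j$, whereas $w_1(L)$ takes the value of the Maslov index $jn$. The circle bundle $\Gamma\to L$ is associated to $\Lambda\to L$, so $h|_L\equiv\alpha^2$ mod $2$. Since $TL\otimes\C\cong TQ|_L$ and $c(TQ)=(1+h)^{n+2}(1+2h)^{-1}$, we obtain
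\begin{equation}\label{sw}
w_1(L)=n\alpha,\qquad w(L)^2=(1+\alpha^2)^{n+2}.
\end{equation}
In particular $\Lambda$ is orientable.

\section{Floer theory of covers}\label{floer}

\subsection{The complexes}\label{complexes}

Fix a field $\F$. If its characteristic is not $2$, assume that $\Lambda$ is spin and fix a spin structure. For a connected cover $X\to\Lambda$, possibly infinite, put $\widehat X=X\times\R$. This covers $\Gamma$, and it is exact and graded. It is also spin when signs are required.

We use $\widehat X$ as a boundary condition in the manner of \cite{Da}. Curves have boundary on $\Gamma$, and each boundary arc on $\Gamma$ carries a lift to $\widehat X$. A generator of a Floer complex is a Hamiltonian chord together with a lift of each endpoint that lies on $\Gamma$, and cochains are finite sums of generators. Degrees and signs are defined as in the exact case \cite{SeBook}, since they involve the brane structure only along boundary arcs.

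The analysis is that of monotone Floer theory, as in \cite{RS,AD}. By \eqref{mono}, the index of a curve and its asymptotic chords determine its energy, so all the sums that arise are finite. There are no sphere bubbles. A disc bubble has Maslov index at least $n\geq3$, so none occurs in a moduli space of dimension at most one. As $\Gamma$ is compact, it does not affect the maximum principle at infinity.

We thus obtain $\Z$-graded complexes $CF^*(\widehat X,\widehat Y)$, $CF^*(F,\widehat Y)$ and $CF^*(\widehat X,F)$, with the usual $A_\infty$ operations by exact Lagrangians. Deck transformations over $\Lambda$ act on them, compatibly with these operations. The complex $C=CF^*(F,\tL\times\R)$ consists of finitely generated free $\F[G]$-modules, and for $X=\tL/H$ the complex $CF^*(F,\widehat X)$ is the $H$-coinvariants of $C$. For finite covers, $CF^i(\widehat X,F)$ is dual to $CF^{n+1-i}(F,\widehat X)$. We abbreviate
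\[
\cH^i(X,Y)=HF^{i+1}(\widehat X,\widehat Y).
\]

\subsection{The Oh spectral sequence}

Let $X$ and $Y$ be connected covers of $\Lambda$. Using a bar for projection to $\Lambda$, set
\[
Z_j=\{(x,y)\in X\times Y:\bar y=\iota^j\bar x\},\qquad j\in\Z .
\]
This is a cover of $\Lambda$ which depends only on the parity of $j$. Cohomology of $Z_j$ is taken with coefficients in $\F$, with one proviso. When $j$ is odd and $\operatorname{char}\F\neq2$, the coefficients are twisted by the character $\sigma\colon G\to\{\pm1\}$ which compares the spin structure of $\Lambda$ with its image under $\iota$. In each of our applications this twist is trivial.

\begin{prop}\label{oh}
We have $\cH^i(X,Y)\cong H^i_c(Z_0)$ for $2\leq i\leq n-2$. For each $j$ there is an exact sequence
\begin{multline*}
0\to\cH^{jn-1}\to H^{n-1}_c(Z_{j-1})\xrightarrow{\partial'}H^0_c(Z_j)\to\cH^{jn}\\
\to H^n_c(Z_{j-1})\xrightarrow{\partial''}H^1_c(Z_j)\to\cH^{jn+1}\to0,
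\end{multline*}
where $\cH^i=\cH^i(X,Y)$. It is equivariant under deck transformations.
\end{prop}
\begin{proof}
This is the spectral sequence of \cite{Oh,Da}. Perturb $\Gamma$ by a small Morse function. The generators of $CF^*(\widehat X,\widehat Y)$ are then the lifts of its critical points to
\[
\widehat X\times_\Gamma\widehat Y=\bigsqcup_{j\in\Z}Z_j\times\R .
\]
We index the sheets so that a generator on the $j$th sheet has degree equal to its Morse index plus $jn$. A strip from sheet $j$ to sheet $j'$ has energy close to $(j'-j)\pi$. Hence $j'\geq j$, and the strips with $j'=j$ give the Morse differential.

The filtration by $j$ is finite in each degree, and its first page is the sum of the groups $H^{i+1}_c(Z_j\times\R)=H^i_c(Z_j)$, placed in degree $i+jn+1$. The differential on the $r$th page lowers $i$ by $rn-1$. Since $0\leq i\leq n$, only $\partial'$ and $\partial''$ can be non-zero.
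\end{proof}

\subsection{The resolution of the diagonal}

We need two results about the wrapped Fukaya category $\cW$ of $T^*M$. Both concern only exact Lagrangians, and both hold over any field.

The first is due to Abouzaid \cite{Ab1,Ab2}. It says that
\[
HW^*(F,F)\cong H_{-*}(\Omega M)=\F[u],\qquad |u|=-n,
\]
and that the open--closed map from the Hochschild homology of $F$ hits the unit of symplectic cohomology.

The second is due to Ganatra \cite{Ga}. He constructs an $A_\infty$ category $\cW^2$ whose objects are the diagonal $\Delta\subset(T^*M)^-\times T^*M$ and products of objects of $\cW$. Its operations use split Floer data, and count pairs of discs in $T^*M$ glued along the arcs labelled by $\Delta$. Morphisms between products are tensor products, and
\[
\hom(K\times K',\Delta)\simeq\hom_\cW(K',K),\qquad
\hom(\Delta,K\times K')\simeq\hom_\cW(K,K')[-n-1].
\]
On cohomology, endomorphisms of the two factors act on these groups by left and right composition. By \cite[Theorem 1.5]{Ga}, the property of the open--closed map just stated implies that $F\times F$ split-generates $\Delta$.

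\begin{prop}\label{tensor}
The class $u$ acts invertibly on $HF^*(\widehat X,F)$ and on $HF^*(F,\widehat Y)$, and
\[
\cH^i(X,Y)\cong\bigoplus_{j=0}^{n-1}HF^{1-j}(\widehat X,F)\otimes HF^{i+j}(F,\widehat Y),
\]
equivariantly under deck transformations. This remains true if $X$ and $Y$ come from two different Lagrangians satisfying \eqref{mono}.
\end{prop}
\begin{proof}
For a suitable sign, $\delta=u\otimes1\pm1\otimes u$ annihilates the unit in $\Hom(F\times F,\Delta)=\F[u]$. The unit therefore extends to a morphism $\operatorname{Cone}(\delta)\to\Delta$. Multiplication by $\delta$ on $\F[u]\otimes\F[u]$ is injective, with cokernel $\F[u]$, so this morphism becomes an isomorphism after applying $\Hom(F\times F,-)$. Both objects are split-generated by $F\times F$. Hence $\Delta\simeq\operatorname{Cone}(\delta)$.

Now allow $\widehat X\times\widehat Y$ as the last boundary label in the curves defining $\cW^2$. Each of $\widehat X$ and $\widehat Y$ then labels a single arc in $T^*M$, so by Section \ref{complexes} these counts define an $A_\infty$ module over $\cW^2$. Its value on $\Delta$ is $CF^*(\widehat X,\widehat Y)[-n-1]$. Its value on $F\times F$ has cohomology
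\[
T=HF^*(\widehat X,F)\otimes HF^*(F,\widehat Y).
\]
Evaluating the module on the cone gives an equivariant long exact sequence
\begin{equation}\label{les}
\cdots\to T^{i+n}\xrightarrow{\ \delta\ }T^i\to HF^i(\widehat X,\widehat Y)\to T^{i+n+1}\xrightarrow{\ \delta\ }\cdots.
\end{equation}
Nothing here requires $\widehat X$ and $\widehat Y$ to cover the same Lagrangian, and either may be replaced by the zero section $M$. (Replacing both gives a check on the degrees: $T$ is then a line in degree $n+1$, and we recover $H^*(M)$.)

Replace $\widehat X$ by $M$. The group $HF^*(M,F)$ is one-dimensional, so $u$ acts on it by zero. We have $HF^*(M,\widehat Y)=0$ because $\Gamma$ misses $M$. So \eqref{les} says that $u$ is invertible on $HF^*(F,\widehat Y)$. The other side is symmetric.

Return to the general case, and grade $T$ by the degree of the first factor. If the components of a non-zero element have degrees ranging from $d$ up to $d'$, then those of its image under $\delta$ range from exactly $d-n$ up to exactly $d'$. Thus $\delta$ is injective, and its image meets the span of any $n$ consecutive degrees trivially. That span surjects onto the cokernel, since $u$ is invertible on both factors. Taking the degrees $2-n,\dots,1$ proves the formula.
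\end{proof}

For a finite cover $X$, put $e_j(X)=\dim HF^j(F,\widehat X)$. By Proposition \ref{tensor} this depends only on $j$ modulo $n$. By duality, for finite covers $X$ and $Y$ we have
\begin{equation}\label{dim}
\dim\cH^i(X,Y)=\sum_{j\in\Z/n}e_j(X)\,e_{j+i}(Y).
\end{equation}

\subsection{The example of the real quadrics}

For $L=R_{a,b}$, the great circles in question are those meeting two orthogonal great spheres $S^a$ and $S^b$, and $\Lambda=S^a\times S^b$. A generic point of $M$ lies on exactly one such circle, so a generic fibre meets $\Gamma$ in two points. If $a\geq2$, then Proposition \ref{oh} and \eqref{dim} force both points to contribute, in degrees differing by $\pm a$ modulo $n$. We will now see that the numbers $e_j(\Lambda)$ behave in this way for any $L$.

\section{Proof of Theorem \ref{main}}\label{proof}

\subsection{Preliminaries}

We start with the trivial cover. Betti numbers are taken over the field in use.

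\begin{lem}\label{betti}
Suppose that $\F=\F_2$, or that $\Lambda$ is simply connected and spin. Then $\Lambda$ has the Betti numbers of $S^a\times S^b$ for some $1\leq a\leq b$ with $a+b=n$. If $a\geq2$, then the $e_j(\Lambda)$ are not all zero.
\end{lem}
\begin{proof}
Take $X=Y=\Lambda$, so that every $Z_j$ is $\Lambda$. Let $r',r''\in\{0,1\}$ be the ranks of $\partial'$ and $\partial''$ for $j=0$. Then
\[
\dim\cH^{-1}=b_{n-1}-r',\qquad\dim\cH^0=2-r'-r'',\qquad\dim\cH^1=b_1-r''.
\]
Formula \eqref{dim} gives $\dim\cH^{-1}=\dim\cH^1$, and Poincar\'e duality gives $b_{n-1}=b_1$. Hence $r'=r''$, and $\sum_je_j(\Lambda)^2=\dim\cH^0$ is $0$ or $2$.

If it is $0$, then all the $\cH^i$ vanish. So $b_1=b_{n-1}=1$ and $b_i=0$ for $2\leq i\leq n-2$, which is the case $a=1$.

If it is $2$, then $e_j(\Lambda)$ equals $1$ for two residues $j$ and vanishes for the rest. Let these residues differ by $\pm a$, with $1\leq a\leq n/2$. Since $r'=r''=0$, we have $b_i=\dim\cH^i$ for $0<i<n$. The claim now follows from \eqref{dim}.
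\end{proof}

The mod $2$ case of this lemma is enough to give us signs.

\begin{lem}\label{spin}
The manifold $\Lambda$ is spin. With $a$ and $b$ as given by Lemma \ref{betti} over $\F_2$, the mod $2$ Betti numbers of $L$ are those of $\R\bP^c\times S^{n-c}$ for some $c\in\{a,b\}$.
\end{lem}
\begin{proof}
We work over $\F_2$, and write $q\colon\Lambda\to L$ for the projection. The Gysin sequence reads
\[
0\to H^*(L)/\alpha H^*(L)\xrightarrow{\ q^*\ }H^*(\Lambda)\to\ker\alpha\to0 .
\]
The outer terms have equal dimension, and the middle one has dimension $4$. Hence $H^*(L)$ is a sum of exactly two cyclic graded $\F_2[\alpha]$-modules. Wu's formula and \eqref{sw} give
\[
(n-1)\alpha^n=\Sq^1\alpha^{n-1}=w_1(L)\,\alpha^{n-1}=n\alpha^n ,
\]
so $\alpha^n=0$. The summand generated by $1$ therefore occupies degrees $0,\dots,c$ with $c<n$, and the other occupies degrees $c',\dots,n$. The Gysin sequence shows that $\{c,c'\}=\{a,b\}$, which proves the second assertion.

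Let $v_2$ be the second Wu class of $L$. Since $\Lambda$ is orientable, $q^*v_2=w_2(\Lambda)$. If this were non-zero, then $1$ and $v_2$ would generate $H^*(L)$ over $\F_2[\alpha]$. But $\alpha^n=0$, and
\[
v_2\,\alpha^{n-2}=\Sq^2\alpha^{n-2}=\tbinom{n-2}{2}\alpha^n=0 .
\]
This would give $H^n(L)=0$, which is absurd.
\end{proof}

\subsection{The main argument}

Section \ref{floer} is now available over every field, and we use it to determine $G$.

\begin{lem}\label{ends}
The group $G$ is finite or has two ends.
\end{lem}
\begin{proof}
Suppose that $G$ is infinite, and take $\F=\F_2$ and $X=Y=\tL$. Each $Z_j$ is a disjoint union of copies of the non-compact manifold $\tL$. By Proposition \ref{oh},
\[
\cH^n=\ker\big(\partial''\colon H^n_c(Z_0)\to H^1_c(Z_1)\big),
\]
compatibly with the action of $G\times G$. Let $z\in H^n_c(Z_0)$ be the generator supported on the diagonal component. It is fixed by the diagonal copy of $G$, and its translates under $G\times1$ are linearly independent.

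Suppose that $\partial''z=0$. By Proposition \ref{tensor}, $z$ is then a diagonally invariant element of a finite sum of tensor products of $G$-modules. If $\sum x_i\otimes y_i$ is an invariant tensor and the $y_i$ are linearly independent, then $G$ preserves the span of the $x_i$. So the translates of $z$ under $G\times1$ span a finite-dimensional space, a contradiction.

Hence $\partial''z$ is a non-zero invariant class, supported on finitely many components of $Z_1$. A subgroup $G_0\leq G$ of finite index therefore fixes a non-zero class in $H^1_c(\tL)$. As $\tL$ is simply connected, such a class is a partition of the space of ends into two non-empty open sets $A$ and $B$. After shrinking $G_0$, we may assume that it preserves both.

Choose a compact connected set $D\subset\tL$ such that no component of its complement contains ends from both $A$ and $B$. The same then holds for $gD$, for every $g\in G_0$. Suppose that $A$ contains two ends. Choose a neighbourhood $N$ of one of them which has connected complement and contains neither the other end nor any end in $B$. Since $G_0$ acts cocompactly, some $gD$ lies in $N$. The complement of $N$ then lies in one component of the complement of $gD$, and contains ends from both $A$ and $B$. This is a contradiction. So $A$ is a single end, and likewise $B$.
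\end{proof}

\begin{lem}\label{finite}
If $G$ is finite then it is trivial.
\end{lem}
\begin{proof}
Let $\ell$ be a prime and $P\leq G$ a Sylow $\ell$-subgroup. Take $\F=\F_\ell$, $Y=\tL$ and $X=Y/P$. For the pairs $(Y,Y)$ and $(X,Y)$, each $Z_j$ consists of $|G|$ and $|G|/|P|$ copies of $Y$ respectively. The manifold $Y$ is closed and simply connected, so $H^1(Y)=H^{n-1}(Y)=0$. Proposition \ref{oh} and \eqref{dim} give
\[
\sum_je_j(Y)^2=2|G|,\qquad\sum_je_j(X)\,e_j(Y)=2|G|/|P| .
\]
The $P$-module $\F_\ell[P]$ has a filtration with $|P|$ trivial quotients, so $e_j(Y)\leq|P|\,e_j(X)$. Comparing the two sums, equality must hold whenever $e_j(Y)\neq0$. Every $e_j(Y)$ is thus divisible by $|P|$, and $|P|^2$ divides $2|G|$. It follows that $P$ is trivial for odd $\ell$, and has order at most $2$ for $\ell=2$. Hence $|G|\leq2$.

Suppose that $|G|=2$, and take $\ell=2$. The $e_j(Y)$ are even and their squares sum to $4$, so only one is non-zero. By Proposition \ref{oh} and \eqref{dim}, $Y$ is a mod $2$ homology sphere. The mod $2$ Betti numbers of its free quotient $\Lambda$ therefore sum to $n+1$, and Lemma \ref{betti} forces $n=3$. But then $L$ is a closed $3$-manifold, non-orientable by \eqref{sw}. Since $\chi(L)=0$, its first rational Betti number is positive. This contradicts the finiteness of $G$.
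\end{proof}

\begin{lem}\label{twoends}
If $G$ has two ends, then $G\cong\Z$ and $\tL\simeq S^{n-1}$.
\end{lem}
\begin{proof}
A group with two ends has a finite normal subgroup $G_1$ whose quotient is infinite cyclic or infinite dihedral \cite{SW}. Lemma \ref{betti} gives $\dim H^1(G;\F_2)\leq1$, so the quotient is cyclic. We can therefore choose a central element $y\in G$ of infinite order which is a square.

Let $\ell$ be a prime, let $\F=\F_\ell$, and let $H\leq G_1$ be trivial or of order $\ell$. For $m\geq1$, let $X_m$ be the cover of $\Lambda$ corresponding to $H\times\langle y^m\rangle$. We apply Section \ref{floer} to the pair $(X_m,X_m)$. If $\ell$ is odd then $\sigma$ is trivial on $H\times\langle y^m\rangle$, so there is no twisting. We use two facts about the $Z_j$.
\begin{itemize}
\item Each $Z_j$ has $O(m)$ components. These are finite covers of $X_m$, so each has $b_1\geq1$.
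\item At least $m$ components of $Z_0$ are copies of $X_m$, namely the graphs of the deck transformations $1,y,\dots,y^{m-1}$.
\end{itemize}

By the first fact, $\sum_je_j(X_m)^2=\dim\cH^0=O(m)$. On the other hand, $CF^*(F,\widehat X_m)$ is obtained from a fixed complex of finitely generated free $\F[y^{\pm1}]$-modules by setting $y^m=1$. Thus $e_j(X_m)=r_jm+O(1)$, where $r_j$ is the rank of the $j$th cohomology module of that complex. All the $r_j$ must vanish. By \eqref{dim},
\begin{equation}\label{bounded}
\dim\cH^i(X_m,X_m)\text{ is bounded independently of $i$ and $m$.}
\end{equation}

If $H$ has order $\ell$, then $b_1(X_m)=2$. Proposition \ref{oh}, Poincar\'e duality and the two facts above give
\[
\dim\cH^{-1}+\dim\cH^{n-1}\geq\sum_{j=0,1}\big(b_1(Z_j)-b_0(Z_j)\big)\geq m ,
\]
contradicting \eqref{bounded}. So $G_1$ is trivial and $G\cong\Z$.

Now take $H$ trivial and $2\leq i\leq n-2$. Then $\dim\cH^i\geq m\,b_i(X_m)$, so \eqref{bounded} shows that $H_i(X_m;\F_\ell)=0$ for all large $m$. By the Wang sequence, this group contains $H_i(\tL;\F_\ell)/(y^m-1)$. A non-zero finitely generated $\F_\ell[y^{\pm1}]$-module has a non-zero finite quotient, on which $y^m$ acts trivially for arbitrarily large $m$. Hence $H_i(\tL;\F_\ell)=0$ for every $\ell$.

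A non-zero finitely generated $\Z[y^{\pm1}]$-module surjects onto a finite field, so it follows that $H_i(\tL;\Z)=0$. Finally $H_{n-1}(\tL;\Z)\cong H^1_c(\tL;\Z)\cong\Z$ and $H_n(\tL;\Z)=0$. The theorems of Hurewicz and Whitehead give $\tL\simeq S^{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{ends}, \ref{finite} and \ref{twoends}, $G$ is trivial or infinite cyclic.

Suppose first that $G$ is trivial, so that $\pi_1(L)\cong\Z/2$. Lemma \ref{betti} applies over $\Q$ and over every $\F_\ell$, and the total Betti number is always $4$. Hence $H_*(\Lambda;\Z)$ is torsion-free, and is the homology of some $S^a\times S^b$. Since $H_1(\Lambda;\Z)=0$, we have $a\geq2$.

Suppose now that $G\cong\Z$. Then $\Lambda$ is homotopy equivalent to the mapping torus of a self-equivalence of $S^{n-1}$. It is orientable, so $\Lambda\simeq S^1\times S^{n-1}$. The group $\pi_1(L)$ contains $G$ with index two, so it is $\Z$, $\Z\times\Z/2$ or infinite dihedral. If it is $\Z$, then $L$ is also homotopy equivalent to such a mapping torus. By \eqref{sw} it is orientable exactly when $n$ is even, and so $L\simeq R_{1,n-1}$.

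Otherwise, let $g\in\pi_1(L)$ have order two, and put $U=\tL/g$. We use $\F_2$ coefficients. As $g\notin G$, the pullback of $\alpha$ to $U$ classifies $\tL\to U$, and the Gysin sequence gives $H^*(U)=\F_2[\alpha]/(\alpha^n)$. By Poincar\'e duality, $H^*_c(U)$ is a free module over this ring on one generator $\theta$ of degree $1$. The image of $\theta$ in $H^1(U)$ is $\varepsilon\alpha$, where $\varepsilon=0$ if $U$ has two ends and $\varepsilon=1$ if it has one.

Then $\Sq^1\theta=\theta^2=\varepsilon\alpha\theta$. So $H^*_c(U)$, with its Steenrod operations, agrees with the compactly supported cohomology of the line bundle over $\R\bP^{n-1}$ whose first Stiefel--Whitney class is $\varepsilon\alpha$. Wu's formula therefore gives
\[
w(U)=(1+\alpha)^{n+\varepsilon}.
\]
Compare this with \eqref{sw}. The first identity there forces $\varepsilon=0$, so $g$ does not exchange the ends of $\tL$, and $\pi_1(L)$ is not dihedral. The second then gives $(1+\alpha^2)^2=1$ in $H^*(U)$. That is, $\alpha^4=0$, and hence $n\leq4$.
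\end{proof}

\end{document}
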